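# Optimal convergence bounds for an alternating maximization procedure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andresen and Spokoiny studied finite sample Fisher and Wilks expansions for the alternating maximization of a random functional. Under an extra condition on its Hessian they also obtained nearly linear convergence to the maximizer. We determine what their first order conditions alone imply. The iterates approach the global maximizer linearly, with the best possible contraction factor, down to a distance that is exponentially small in $n/p^*$, the ratio of sample size to dimension. They inherit the Fisher and Wilks expansions of the profile estimator. The residual distance cannot be removed in general. It disappears if the scores have bounded densities, or if the Hessian is Lipschitz, even with an exponentially large constant. An example with $p^*>n$ answers the question of Andresen and Spokoiny on the critical dimension for convergence.

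*AMS Subject Classification:* Primary 62F10. Secondary 62F25, 90C26.

## 1 Introduction

Let $\mathcal L(\upsilon)$ be a random functional of $\upsilon=(\theta,\eta)\in\mathbb R^p\times\mathbb R^m$, for instance a log-likelihood, and let $p^*=p+m$. The target is the component $\theta^*$ of $\upsilon^*=\operatorname{argmax}\mathbb E\mathcal L$. The profile M-estimator is the component $\tilde\theta$ of a maximizer (ME) $\tilde\upsilon$ of $\mathcal L$. When $\tilde\upsilon$ is hard to compute, one starts from a guess $\tilde\upsilon_0=(\tilde\theta_0,\tilde\eta_0)$ and iterates

$$\tilde\eta_{k+1}\in\operatorname*{argmax}_\eta\mathcal L(\tilde\theta_k,\eta),\qquad \tilde\theta_{k+1}\in\operatorname*{argmax}_\theta\mathcal L(\theta,\tilde\eta_{k+1}).$$

We write $\tilde\upsilon_{k,k+1}=(\tilde\theta_k,\tilde\eta_{k+1})$. All statements hold for every choice of the maximizers. We ask how fast the sequence approaches $\tilde\upsilon$, how close it gets, and how large $p^*$ may be.

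The closest work is Andresen and Spokoiny (2015), cited as [AS] with the numbering of the arXiv version. Its main result, Theorem 2.2, states Fisher and Wilks expansions for $\tilde\theta_k$. For $n$ i.i.d. observations it places $\tilde\theta_k$ within a normalized distance of order $p^*/\sqrt n$ from $\tilde\theta$. Theorem 2.4 there adds a condition on the increments of the Hessian and gives convergence at the rate $\tau^{k/\log k}$. Whether the resulting restriction on $p^*/n$ is necessary is left open.

Spokoiny (2025) proves local linear convergence for a deterministic objective under third order smoothness. For convex objectives see Beck (2015), Both (2019) and Gao (2026). The exact rate of line search along an inexact gradient direction is due to de Klerk, Glineur and Taylor (2017, Theorem 5.1). It gives our contraction factor when the objective is smooth and strongly convex on the whole space. These results need regularity of the realized objective, which may fail here even arbitrarily close to $\tilde\upsilon$ on the statistical scale.

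On the statistical side, Balakrishnan, Wainwright and Yu (2017) prove linear convergence of the EM algorithm up to the statistical error. Mei, Bai and Montanari (2018) obtain uniqueness of empirical critical points near nondegenerate population ones. They assume a Lipschitz Hessian and a sample size that exceeds the dimension by a logarithmic factor. Montanari and Saeed (2026) study related landscape questions for particular high dimensional models.

Our main result, Theorem 2.2, uses no condition on the random Hessian. In the i.i.d. case with $p^*\le cn$ it gives

$$\|\mathcal D(\tilde\upsilon_{k,k+1}-\tilde\upsilon)\|\le CR\left\{\Big(\frac{\sqrt\rho+\kappa}{1+\kappa\sqrt\rho}\Big)^{2k}+e^{-cn/p^*}\right\}.$$

Here $\mathcal D^2$ is the information matrix, $R$ measures the quality of the initial guess, $\rho$ is the squared canonical correlation of the two blocks, and $\kappa$ measures the distance from a quadratic model. Every $\rho<1$ and $\kappa<1$ is allowed.

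One would like to drop the last term. Theorem 2.4 shows that this is impossible, and that the contraction factor and the restriction on $p^*/n$ are sharp as well. Theorem 2.3 gives two weak conditions, either of which removes the last term.

### 1.1 Idea of the proof

For a quadratic functional of two scalar variables, each half-step multiplies the gap $\mathcal L(\tilde\upsilon)-\mathcal L(\upsilon)$ by $\rho$. A relative perturbation of size $\kappa$ of the Hessian can raise the correlation from $\sqrt\rho$ to $(\sqrt\rho+\kappa)/(1+\kappa\sqrt\rho)$. Two facts let us transfer this picture to a random functional.

First, exponential moments of the gradient increments control all difference quotients of the gradient over distances larger than $Re^{-s}$, at a cost of order $\sqrt{sp^*/n}$. So $\mathcal L$ behaves like a strongly concave function above an exponentially small scale.

Second, this coarse concavity suffices for the sharp rate. The proof of de Klerk, Glineur and Taylor uses interpolation inequalities that can fail on a bounded domain (see their 2020 paper). We use instead three explicit comparison points, modelled on their extremal quadratic example, which lie in the current level set.

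## 2 Main results

### 2.1 Conditions

Throughout, $\mathcal L$ has continuously differentiable paths on $\mathbb R^{p^*}$, the function $\mathbb E\mathcal L$ is twice continuously differentiable, and expectation commutes with differentiation. Put $\zeta=\mathcal L-\mathbb E\mathcal L$ and assume that

$$\mathcal D^2=-\nabla^2\mathbb E\mathcal L(\upsilon^*)=\begin{pmatrix}D^2&A\\A^\top&H^2\end{pmatrix}$$

is positive definite. Then $\rho=\|D^{-1}AH^{-1}\|^2<1$. Let $\Upsilon_\circ(r)=\{\upsilon:\|\mathcal D(\upsilon-\upsilon^*)\|\le r\}$. Norms are Euclidean or spectral.

Fix $R,\nu,\mathtt x>0$ and $\mathtt g\in(0,\infty]$. A random vector or matrix $Y(\upsilon)$ has *increments of size $\omega$* on a set if

$$\log\mathbb E\exp\left\{\mu\,\frac{\gamma_1^\top\{Y(\upsilon)-Y(\upsilon')\}\gamma_2}{\omega\|\mathcal D(\upsilon-\upsilon')\|}\right\}\le\frac{\nu^2\mu^2}2$$

for all $\upsilon\ne\upsilon'$ in the set, all unit vectors $\gamma_1,\gamma_2$ and all $|\mu|\le\mathtt g$. The two basic conditions are taken from [AS].

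**$(\mathcal L_0)$** On $\Upsilon_\circ(R)$ we have $\|\mathcal D^{-1}\nabla^2\mathbb E\mathcal L(\upsilon)\mathcal D^{-1}+I\|\le\delta$.

**$(\mathcal{ED}_1)$** $\mathcal D^{-1}\nabla\zeta$ has increments of size $\omega$ on $\Upsilon_\circ(R)$.

For the expansions define

$$\breve D^2=D^2-AH^{-2}A^\top,\qquad\breve\nabla=\nabla_\theta-AH^{-2}\nabla_\eta,\qquad\breve\xi=\breve D^{-1}\breve\nabla\mathcal L(\upsilon^*).$$

Let $r_0$ be such that, with probability at least $1-e^{-\mathtt x}$, all maximizers of $\mathcal L$ on $\mathbb R^{p^*}$ and on $\{\theta=\theta^*\}$ lie in $\Upsilon_\circ(r_0)$.

**$(\breve{\mathcal C})$** On $\Upsilon_\circ(2r_0)$ we have $\|\breve D^{-1}\breve\nabla\mathbb E\mathcal L(\upsilon)+\breve D(\theta-\theta^*)\|\le2\breve\delta r_0$, and $\breve D^{-1}\breve\nabla\zeta$ has increments of size $\breve\omega$.

This is the form in which [AS] use their two projected conditions. If $2r_0\le R$, it follows from the basic conditions with $\breve\delta=\delta$ and $\breve\omega=\omega$; see (4.9).

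### 2.2 Quantities entering the bounds

For $s\ge0$ put

$$\mathfrak z_s=\min_{0<\mu\le\mathtt g}\left\{\frac{\mathtt x+(11+s)p^*}\mu+\frac{\nu^2\mu}2\right\}.$$

For large $\mathtt g$ this equals $\nu\sqrt{2\mathtt x+2(11+s)p^*}$. Further let

$$\lambda(\kappa)=\frac{\sqrt\rho+\kappa}{1+\kappa\sqrt\rho},\qquad\breve\diamondsuit=2r_0(\breve\delta+4\breve\omega\mathfrak z_0),\qquad\breve L(\theta)=\max_\eta\mathcal L(\theta,\eta).$$

By the *i.i.d. scaling* we mean $\omega\le C/\sqrt n$, $\nu\le C$ and $\mathtt g\ge c\sqrt n$.

### 2.3 Dependence on the initial guess

The initial guess may depend on the data. We assume the following for some $K_0\ge0$.

**$(A)$** With probability at least $1-\beta$,
$$\tilde\upsilon_0\in\{\upsilon:\mathcal L(\upsilon)\ge\mathcal L(\upsilon^*)-K_0\}\subset\Upsilon_\circ(R).$$

In [AS, Section 4.1] this is derived from their conditions $(A_1)$, $(\mathcal L\mathtt r)$, $(\mathcal E\mathtt r)$ and $(B_1)$, following Spokoiny (2012). There $R$ is of order $\sqrt{p^*+\mathtt x+K_0}$ and $r_0$ of order $\sqrt{p^*+\mathtt x}$. We need those conditions for nothing else.

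The main theorem requires $\delta<1$. For a poor initial guess it is enough that $\mathbb E\mathcal L$ has no other stationary point in $\Upsilon_\circ(R)$, in the following quantitative sense.

**Proposition 2.1.** *Assume $(\mathcal L_0)$ with an arbitrary $\delta$, $(\mathcal{ED}_1)$ and $(A)$. Suppose that for some $\alpha\in(0,1]$ and $s\ge0$*

$$\|\mathcal D^{-1}\nabla\mathbb E\mathcal L(\upsilon)\|\ge\alpha\|\mathcal D(\upsilon-\upsilon^*)\|\ \text{ on }\Upsilon_\circ(R),\qquad8\omega\mathfrak z_s\le\alpha.$$

*Put $\Lambda=1+\delta+4\omega\mathfrak z_s$ and $\xi=\mathcal D^{-1}\nabla\mathcal L(\upsilon^*)$. With probability at least $1-\beta-e^{-\mathtt x}$, for all $k\ge0$,*

$$\mathcal L(\upsilon^*)-\mathcal L(\tilde\upsilon_{k,k+1})\le\Big(1-\frac{(1-\rho)\alpha^2}{26\Lambda^2}\Big)^{2k}K_0+\frac{13\Lambda}{\alpha^2}\Big(\|\xi\|^2+\frac{2\Lambda^2R^2e^{-2s}}{1-\rho}\Big).$$

Consider the i.i.d. scaling with $R\lesssim\sqrt n$, $p^*+\mathtt x\le cn$ and $\|\xi\|^2\lesssim p^*+\mathtt x$. After $O(\log K_0)$ steps the right-hand side is of order $p^*+\mathtt x$. The results below can then be applied with the current iterate as initial guess.

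### 2.4 Statistical properties of the alternating sequence

**Theorem 2.2.** *Assume $(\mathcal L_0)$, $(\mathcal{ED}_1)$ and $(A)$. Fix $s\ge0$ such that $\kappa=\delta+4\omega\mathfrak z_s<1$. Put $\lambda=\lambda(\kappa)$ and*

$$\epsilon_k=2R\lambda^{2k}+\frac{4Re^{-s}}{1-\lambda}.$$

*With probability at least $1-\beta-e^{-\mathtt x}$, for every maximizer $\tilde\upsilon$ and all $k\ge0$,*

$$2\{\mathcal L(\tilde\upsilon)-\mathcal L(\tilde\upsilon_{k,k+1})\}\le\epsilon_k^2,\qquad\|\mathcal D(\tilde\upsilon_{k,k+1}-\tilde\upsilon)\|\le\frac{\epsilon_k}{\sqrt{1-\kappa}}.\tag{2.1}$$

*If $(\breve{\mathcal C})$ also holds, then with probability at least $1-\beta-3e^{-\mathtt x}$, for all $k\ge0$,*

$$\|\breve D(\tilde\theta_k-\theta^*)-\breve\xi\|\le\breve\diamondsuit+\frac{\epsilon_k}{\sqrt{1-\kappa}},\tag{2.2}$$

$$\big|2\{\breve L(\tilde\theta_k)-\breve L(\theta^*)\}-\|\breve\xi\|^2\big|\le\breve\diamondsuit\,(2\|\breve\xi\|+\breve\diamondsuit)+\epsilon_k^2.\tag{2.3}$$

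**Remark 2.1.** In the i.i.d. scaling with a fixed $\delta<1$ and $p^*+\mathtt x\le cn$, one can take $s=cn/p^*$. The limiting distance to the ME is then at most $CRe^{-cn/p^*}$, compared with order $p^*/\sqrt n$ in [AS, Corollary 2.3]. By (2.1), any sharper expansion of $\tilde\theta$ in a particular model carries over to $\tilde\theta_k$.

**Remark 2.2.** The term $\breve\diamondsuit$ is the remainder for the profile estimator itself (Andresen and Spokoiny, 2014). To reach a remainder of this order, [AS] impose their condition $(A_3)$, which forces $\max(\delta,12\nu\omega R)<(1-\rho)^2/19$. Our condition $\kappa<1$ does not involve $\rho$, and it involves $R$ only through $\delta$ and $\omega$.

**Remark 2.3.** An additive term depending on $k$ is necessary in (2.2), and it is missing from Theorem 2.2 of the arXiv version of [AS]. Take $p=m=1$ and $\mathcal L(\upsilon)=\xi^\top\upsilon-\|\mathcal D\upsilon\|^2/2$. The remainder stated there vanishes, but the left side of (2.2) equals $\rho^k|\breve D(\tilde\theta_0-\tilde\theta)|$. The reason is that $\nabla_\theta\mathcal L$ vanishes at $(\tilde\theta_k,\tilde\eta_k)$, while $\breve\nabla\mathcal L$ need not.

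### 2.5 Convergence to the ME

Either of the following conditions gives exact convergence.

**$(\mathcal{ED}_2)$** The paths of $\mathcal L$ are twice continuously differentiable, and $\mathcal D^{-1}\nabla^2\zeta\,\mathcal D^{-1}$ has increments of size $\omega_2$ on $\Upsilon_\circ(R)$.

**$(\mathcal S)$** $\zeta=\zeta_1+\zeta_2$ with independent, continuously differentiable $\zeta_1,\zeta_2$ whose gradients are centered. For some $a>0$,
$$\mathbb P\big(\|\mathcal D^{-1}\nabla\zeta_i(\upsilon)-w\|\le t\big)\le(t/a)^{p^*}$$
for $i=1,2$ and all $\upsilon\in\Upsilon_\circ(R)$, $w\in\mathbb R^{p^*}$, $t>0$.

The first is the extra condition of [AS], up to normalization. The second imposes no further smoothness. For independent observations one splits the sample in two halves. If the two normalized scores have densities bounded by $C^{p^*}$, then $(\mathcal S)$ holds with $a=c\sqrt{p^*}$.

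**Theorem 2.3.** *Assume $(\mathcal L_0)$, $(\mathcal{ED}_1)$ and $(A)$, fix $s\ge0$, and suppose one of the following.*

*(a) $(\mathcal{ED}_2)$ holds and $\kappa=\delta+4(\omega+\omega_2Re^{-s})\mathfrak z_s<1$. Put $q=\lambda(\kappa)^2$.*

*(b) $(\mathcal S)$ holds and $\kappa=\delta+8\omega\,\mathfrak z_{s+4+\log_+(R/a)}<1$. Put $q=\lambda(\kappa)^2+14e^{-2s}\{1-\lambda(\kappa)\}^{-3}$.*

*Then, with probability at least $1-\beta-2e^{-\mathtt x}$, the ME is the only stationary point of $\mathcal L$ in $\Upsilon_\circ(R)$, and (2.1) holds for all $k$ with $\epsilon_k=2Rq^k$. Under $(\breve{\mathcal C})$, so do (2.2) and (2.3), with probability at least $1-\beta-4e^{-\mathtt x}$.*

In the i.i.d. scaling with fixed $\rho,\delta<1$, we thus get linear convergence to the ME for $p^*+\mathtt x\le cn$. This requires only $\omega_2R/\omega\le e^{cn/p^*}$ in case (a), or $R/a\le e^{cn/p^*}$ in case (b).

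### 2.6 Critical dimension and optimality

In the next theorem $c,C$ are absolute constants, $\upsilon^*=0$, $\nu=1$ and $\mathtt g=\infty$. In parts (b)–(d), $\rho=\delta=0$, and $(A)$ holds with $R=C\sqrt{p^*+\mathtt x}$ and $\beta=e^{-\mathtt x}$. In parts (c) and (d), $\mathcal L$ is a sum of $n$ i.i.d. smooth functionals, $\mathcal D^2=nI$, $\omega=C/\sqrt n$, and the procedure starts at the true parameter.

**Theorem 2.4.**

*(a) Let $0\le\rho<1$ and $0<\kappa<\delta<1$. There is a model satisfying $(\mathcal L_0)$, and $(\mathcal{ED}_1)$ with every $\omega>0$, in which with probability at least $1/2$, for all $k$,*
$$\mathcal L(\tilde\upsilon)-\mathcal L(\tilde\upsilon_{k,k+1})=\lambda(\kappa)^{4k}\{\mathcal L(\tilde\upsilon)-\mathcal L(\tilde\upsilon_{0,1})\}>0.$$

*(b) For all $p,m\ge1$ and $s\ge1$ there is a model with $\omega^2=C/(sp^*)$ in which, almost surely, for all $k$,*
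$$\|\breve D(\tilde\theta_k-\tilde\theta)\|\ge\sqrt{p^*}\,e^{-s}/10.$$

*(c) For all $p,m,n\ge1$ there is an i.i.d. model in which, with probability at least $1-n^{-1/2}$, for all $k\ge1$,*
$$\|\breve D(\tilde\theta_k-\tilde\theta)\|\ge\frac{64^{-n/p^*}}{160\,n^{3/2}}.$$
*It satisfies $(\mathcal{ED}_2)$ with $\omega_2=Cn\,64^{n/p^*}$.*

*(d) For $p=1$ and all $m\ge n$ there is an i.i.d. model satisfying $(\mathcal{ED}_2)$ with $\omega_2=C/n$ in which, with probability at least $1-Ce^{-cn}$, for all $k\ge1$,*
$$\|\breve D(\tilde\theta_k-\tilde\theta)\|\ge3\sqrt n/4.$$

By (a), the contraction factor is optimal as $\omega\to0$. Since $\lambda(1)=1$, no linear rate depending only on $\rho$ and $\delta$ exists for $\delta\ge1$.

By (b), the residual distance $\sqrt{p^*}\exp\{-c/(\omega^2p^*)\}$ given by Theorem 2.2 is optimal up to constants, including the one in the exponent. Part (c) shows the same for i.i.d. data when $p^*\log n\le n$. In that range it also shows that the exponential bound on $\omega_2$ in Theorem 2.3(a) has the right order. For larger $p^*$, the factor $n^{-3/2}$ keeps (c) from matching the upper bound.

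Part (d) answers the question in [AS, Section 2.6]: the effect of $p^*/n$ on convergence is real. The examples are general M-estimation criteria, as allowed in [AS]. We do not claim that they are correctly specified likelihoods.

## 3 Examples: proof of Theorem 2.4

Write $d=p^*$ and $w=e_1+e_{p+1}$, a sum of two coordinate vectors. Fix a smooth function $\psi$ with $0\le\psi\le\psi(w)=3$, supported in the ball of radius $1/2$ around $w$. Choose it radial about $w$, so that its first three derivatives are bounded by an absolute constant. Its support lies within distance $2$ of the origin and misses both $\{\theta=0\}$ and $\{\eta=0\}$.

**(a)** Let $p=m=1$ and

$$\mathcal D^2=\begin{pmatrix}1&\sqrt\rho\\\sqrt\rho&1\end{pmatrix},\qquad N=\begin{pmatrix}\sqrt\rho&1\\1&\sqrt\rho\end{pmatrix}.$$

Then $\|\mathcal D^{-1}N\mathcal D^{-1}\|=1$, and $M=\mathcal D^2+\kappa N$ has correlation $\lambda(\kappa)$. Take a smooth $\chi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,-2]$ and $1$ on $[-1,\infty)$. With $\xi\sim\mathcal N(0,\mathcal D^2)$ put

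$$\mathcal L(\upsilon)=\xi^\top\upsilon-\tfrac12\upsilon^\top\mathcal D^2\upsilon-\tfrac\kappa2\chi(\varepsilon\log\|\upsilon\|)\,\upsilon^\top N\upsilon.$$

The Hessian of the last term is $-\kappa\chi N+O(\varepsilon)$ uniformly. So for small $\varepsilon$, condition $(\mathcal L_0)$ holds everywhere and $\mathcal L$ is strictly concave. Also $\nabla\zeta$ is constant.

For the quadratic $\xi^\top\upsilon-\upsilon^\top M\upsilon/2$ started at $0$, the asserted identity holds almost surely, and the iterates stay at a positive distance from $0$. For small $\varepsilon$, with probability at least $1/2$ they and their limit stay in $\{\|\upsilon\|>e^{-1/\varepsilon}\}$. There the two functionals coincide. By strict concavity they then have the same iterates and the same maximizer.

**(b)** Let $h=\sqrt d\,e^{-s}/5$, let $\xi\sim\mathcal N(0,I)$, and let $\varsigma$ be an independent random sign. Put

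$$\mathcal L(\upsilon)=\xi^\top\upsilon-\frac{\|\upsilon\|^2}2+\varsigma h^2\Big\{\psi\Big(\frac{\upsilon-\xi}h\Big)-\psi\Big(\frac{\xi-\upsilon}h\Big)\Big\},\qquad\tilde\upsilon_0=\xi.$$

Then $\mathbb E\mathcal L=-\|\upsilon\|^2/2$, and $(A)$ holds with $K_0=3h^2$.

A normalized gradient increment $W=\gamma^\top\{\nabla\zeta(\upsilon)-\nabla\zeta(\upsilon')\}/\|\upsilon-\upsilon'\|$ is symmetric and bounded by $C$. It vanishes unless $\xi$ is within $2h$ of $\upsilon$ or $\upsilon'$. That event has probability at most $2(2h\sqrt{e/d})^d\le e^{-sd}$. For $L\ge1$ one has $1+e^{-L}(\cosh y-1)\le e^{y^2/L}$, as one sees by treating $|y|\le L$ and $|y|>L$ separately. Hence $\mathbb Ee^{\mu W}\le\exp\{C^2\mu^2/(sd)\}$, which is $(\mathcal{ED}_1)$.

The bumps miss both coordinate planes through $\xi$, so the procedure stays at $\xi$. But $\mathcal L(\xi+\varsigma hw)=\mathcal L(\xi)+2h^2$. Thus every ME lies in a bump, and $\|\tilde\theta_k-\tilde\theta\|\ge h/2$.

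**(c)** We encode the sample in the position of its mean. Let $\mathcal M$ be the set of $N\in\mathbb N_0^{2n}$ with $\sum_jN_j=n$. It has at most $8^n$ elements. Put $t=64^{-n/d}$.

Draw $2n$ points $b_j$ independently and uniformly from the unit ball. For $N\ne N'$ in $\mathcal M$, the probability that $\|\sum_j(N_j-N_j')b_j\|<t$ is at most $t^d$. There are at most $64^n/2$ pairs, so we can fix points for which this never happens. Let $\bar b$ be their mean and put $a_j=(b_j-\bar b)/(8n)$. The centers

$$c(z,N)=\frac1n\Big(z+\sum_jN_ja_j\Big),\qquad z\in\mathbb Z^d,\ N\in\mathcal M,$$

are at least $10h$ apart, where $h=t/(80n^2)$.

An observation is an independent pair $(X,J)$, with $X$ uniform on $\{\pm1\}^d$ and $J$ uniform on $\{1,\dots,2n\}$. The variable

$$\varepsilon_N(J)=\mathbf 1\{N_J>0\}-\#\{j:N_j>0\}/(2n)$$

is centered and bounded by $1$ in absolute value. Let $\mathcal L$ be the sum of $n$ independent copies of

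$$(X+a_J)^\top\upsilon-\frac{\|\upsilon\|^2}2+h^2\sum_{z:\,z_1\ne0}\ \sum_{N\in\mathcal M}\varepsilon_N(J)\,\psi\Big(\frac{\upsilon-c(z,N)}h\Big).$$

Then $\mathbb E\mathcal L=-n\|\upsilon\|^2/2$. The bumps have disjoint supports, so each summand has second derivative bounded by $C$ and third derivative bounded by $C/h$. Hoeffding's lemma gives the stated $\omega$ and $\omega_2$.

Let $\bar Z$ be the mean of the $X_i+a_{J_i}$. Since $\mathcal L(\upsilon)\ge\mathcal L(0)$ implies $\|\upsilon-\bar Z\|^2\le\|\bar Z\|^2+6h^2$, condition $(A)$ holds with $K_0=0$.

We have $\bar Z=c(z,N)$, where $z=\sum_iX_i$ and $N$ is the vector of counts of the $J_i$. For this $N$, all $\varepsilon_N(J_i)\ge1/2$. With probability at least $1-n^{-1/2}$ we have $z_1\ne0$. On that event the function $\mathcal L/n-\|\bar Z\|^2/2$ has these properties:

- it vanishes at $\bar Z$ and is at least $h^2/2$ at $\bar Z+hw$;
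- it is at most $-32h^2+3h^2<0$ on every bump with center other than $\bar Z$;
- it equals $-\|\upsilon-\bar Z\|^2/2$ off the bumps.

So every ME lies in the bump belonging to $\bar Z$. No bump meets $\{\theta=0\}$, so $\tilde\eta_1$ is the $\eta$-component of $\bar Z$. The two coordinate planes through $\bar Z$ miss the bump of $\bar Z$. Hence the procedure moves to $\bar Z$ and stays there, and $\|\breve D(\tilde\theta_k-\tilde\theta)\|\ge\sqrt n\,h/2$.

**(d)** Let $Z=(X,W)\sim\mathcal N(0,I_{1+m})$ and $W'\sim\mathcal N(0,I_m)$ be independent. Let $\Phi(\eta)=\eta/\sqrt{1+\|\eta\|^2}$. Take a smooth $G$ supported in $[1,3]$ with $0\le G\le G(2)=20$. Let $\mathcal L$ be the sum of $n$ independent copies of

$$Z^\top\upsilon-\|\upsilon\|^2/2+G(\theta)\,\langle W',\Phi(\eta)\rangle.$$

The first three derivatives of $G(\theta)\Phi(\eta)$ are bounded by an absolute constant, which gives $\omega$ and $\omega_2$. Denote sample means by bars. The inequality $\mathcal L(\upsilon)\ge\mathcal L(0)$ implies $\|\upsilon\|\le2\|\bar Z\|+40\|\bar W'\|$, which gives $(A)$.

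Put $v=\bar W'/\|\bar W'\|$. By Gaussian and chi-square tail bounds, with probability at least $1-Ce^{-cn}$,

$$|\bar X|\le\tfrac14,\quad\|\bar W\|^2\le\tfrac{2m}n,\quad\|\bar W'\|^2\ge\tfrac m{2n},\quad|\langle\bar W',\Phi(\bar W)\rangle|\le\tfrac1{100},\quad\langle v,\bar W\rangle\ge-\tfrac14.$$

On this event consider $F=\mathcal L/n-\|\bar Z\|^2/2$. For $\theta\le1$ it equals $-\|\upsilon-\bar Z\|^2/2$. For $\theta>1$ we have $F(\theta,\bar W)\le-9/32+1/5<0$. So the procedure moves to $\bar Z$ and stays there. However, $1+\|\bar W+v\|^2\le7m/n$, and therefore

$$F(2,\bar W+v)\ge-\tfrac12\big(\tfrac94\big)^2-\tfrac12+\tfrac{15}{\sqrt{14}}>0.$$

Thus $\tilde\theta>1$, while $\tilde\theta_k\le1/4$. ∎

The models in (c) and (d) also satisfy the remaining conditions of [AS, Section 2.1] with absolute constants, for $n\ge C$. Indeed, $\mathbb E\mathcal L$ is exactly quadratic, $\mathcal D^{-1}\nabla\zeta(\upsilon)$ is sub-Gaussian uniformly in $\upsilon$, and its covariance at $\upsilon^*$ is at least $I$.

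## 4 Proof of Theorem 2.2

We first find an event on which the gradient is almost linear above a small scale. The rest of the argument is deterministic.

### 4.1 The event of high probability

Use the coordinates $u=\mathcal D(\upsilon-\upsilon^*)$, and let $B=\{\|u\|\le R\}$. On the event in $(A)$, the relevant level sets are compact, so all maximizers exist and the sequence stays in $B$. Let $\tilde u$ correspond to an ME, and put $f(u)=\mathcal L(\tilde\upsilon)-\mathcal L(\upsilon)\ge0$.

By $(\mathcal L_0)$ and Corollary 7.2, with probability at least $1-e^{-\mathtt x}$,

$$\|\nabla f(u)-\nabla f(u')-(u-u')\|\le\kappa\max(\|u-u'\|,h)\qquad(u,u'\in\mathcal K)\tag{4.1}$$

holds with $\mathcal K=B$ and $h=Re^{-s}$.

Let $u_0,u_1,u_2,\dots$ correspond to $(\tilde\theta_0,\tilde\eta_1),(\tilde\theta_1,\tilde\eta_1),(\tilde\theta_1,\tilde\eta_2),\dots$, and put $g_j=\nabla f(u_j)$. The half-steps minimize $f$ alternately along the complementary subspaces $\mathcal D(\mathbb R^p\times\{0\})$ and $\mathcal D(\{0\}\times\mathbb R^m)$. Unit vectors from these two subspaces have inner product at most $\sqrt\rho$ in absolute value.

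Let $U$ be the subspace used to reach $u_j$, let $U'$ be the other one, and let $P'$ be the orthogonal projector onto $U'$. Then $g_j\perp U$. Write $g_j=v+v'$ with $v\in U$ and $v'\in U'$. We have $\|g_j\|^2\ge(1-\rho)\|v'\|^2$ and $\|g_j\|^2=\langle P'g_j,v'\rangle$. Hence

$$\|P'g_j\|^2\ge(1-\rho)\|g_j\|^2.\tag{4.2}$$

Since $g_{j+1}\perp U'$, it follows that

$$\langle g_{j+1},u_{j+1}-u_j\rangle=0,\qquad|\langle g_j,g_{j+1}\rangle|\le\sqrt\rho\,\|g_j\|\|g_{j+1}\|.\tag{4.3}$$

### 4.2 Contraction

In this subsection $\mathcal K$ is any closed convex set on which (4.1) holds, with $\kappa,h\ge0$. Put $\Lambda=1+\kappa$, $\Lambda_-=1-\kappa$ and $\sigma=\kappa h^2/2$. Integration along segments gives, for $u,z\in\mathcal K$,

$$\frac{\Lambda_-}2\|z-u\|^2-\sigma\le f(z)-f(u)-\langle\nabla f(u),z-u\rangle\le\frac\Lambda2\|z-u\|^2+\sigma.\tag{4.4}$$

**Lemma 4.1.** *Let $\{f\le f(u)\}\subset\mathcal K$, let $v$ be a unit vector, and let $c=\langle\nabla f(u),v\rangle$. If $t>0$ and $ct>\Lambda(t^2+h^2)/2$, then $u-tv\in\mathcal K$. Moreover,*

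$$f(u)-\inf_tf(u-tv)\ge\frac{c^2}{2\Lambda}-\frac{\Lambda h^2}2.\tag{4.5}$$

*Proof.* As long as $u-rv$ stays in $\mathcal K$, (4.1) gives

$$f(u-rv)-f(u)\le\varphi(r)=\int_0^r\{\Lambda\max(r',h)-c\}\,dr'.$$

The function $\varphi$ is convex, $\varphi(0)=0$, and $\varphi(t)\le\Lambda(t^2+h^2)/2-ct<0$. So $\varphi<0$ on $(0,t]$.

Since $c>0$, the segment starts inside $\mathcal K$. At a point of exit we would have $f<f(u)$, and such points are interior to $\mathcal K$. So the segment does not exit.

For (4.5) we may assume that its right side is positive and that $c>0$. Then take $t=c/\Lambda$. ∎

**Proposition 4.2.** *Let $\kappa<1$ and $\lambda=\lambda(\kappa)$. If $\{f\le f(u_j)\}\subset\mathcal K$, then*

$$f(u_{j+1})\le\max\Big\{\lambda^2f(u_j)+2h^2,\ \frac{7h^2}{(1-\lambda)^2}\Big\}.$$

*Proof.* Translate so that $\tilde u=0$. Write $u,u',g,g'$ for $u_j,u_{j+1},g_j,g_{j+1}$, and $\gamma=\|g\|$. We use the identities

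$$\Lambda_-(1-\sqrt\rho)=(1-\lambda)(1+\kappa\sqrt\rho),\qquad\Lambda(1+\sqrt\rho)=(1+\lambda)(1+\kappa\sqrt\rho).\tag{4.6}$$

*1. Small gradients.* By (4.4) with $z=0$, we have $f(u)\le\gamma^2/(2\Lambda_-)+\sigma$, and likewise at $u'$. So the claim holds if $g'=0$. If $(1-\sqrt\rho)(1-\lambda^2)\gamma^2\le6\Lambda^2h^2$, then (4.6) gives

$$f(u')\le f(u)\le\frac{3\Lambda h^2}{(1-\lambda)^2}+\sigma\le\frac{7h^2}{(1-\lambda)^2}.$$

From now on assume $g'\ne0$ and

$$(1-\sqrt\rho)(1-\lambda^2)\gamma^2>6\Lambda^2h^2.\tag{4.7}$$

*2. Three comparison points.* Choose orthonormal $v_+,v_-$ and $\phi\in(0,\pi/2)$ with

$$g/\gamma=v_+\cos\phi+v_-\sin\phi,\qquad v':=g'/\|g'\|=v_+\cos\phi-v_-\sin\phi.$$

By (4.3), both $\sin^2\phi$ and $\cos^2\phi$ lie between $(1-\sqrt\rho)/2$ and $(1+\sqrt\rho)/2$. By (4.6),

$$\frac{\Lambda_-}\Lambda\tan^2\phi\ge\frac{1-\lambda}{1+\lambda}.\tag{4.8}$$

Put $t=\gamma\sin\phi/\Lambda$, $b=\Lambda t^2/2$ and $F=f(u)-b-2\sigma$. By (4.5) in the direction $g/\gamma$, and by (4.7),

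$$f(u)\ge b+\frac{\gamma^2\cos^2\phi}{2\Lambda}-\frac{\Lambda h^2}2>b+\Lambda h^2.$$

Thus $F>0$. Define

$$z_0=tv_-,\qquad z_1=-\lambda tv_-,\qquad z_2=u-(1+\lambda)tv_-.$$

On the segments from $0$ to $\pm tv_-$, (4.4) gives $f\le b+\sigma<f(u)$ as long as they stay in $\mathcal K$. So they do not leave $\mathcal K$. Next, $\langle g,v_-\rangle=\Lambda t$, and $(1-\lambda^2)t^2>h^2$ by (4.7). So Lemma 4.1 gives $z_2\in\mathcal K$. The upper bound in (4.4) now yields

$$f(z_0)\le b+\sigma,\qquad f(z_1)\le\lambda^2b+\sigma,\qquad f(z_2)\le\lambda^2b+F+3\sigma.$$

*3. Interpolation between $z_1$ and $z_2$.* Let $y=u-z_0=z_2-z_1$ and $\Delta=(1+\lambda)t\sin\phi$. By (4.3),

$$\langle v',z_2-u'\rangle=\Delta,\qquad\langle v',z_1-u'\rangle=\Delta-\langle v',y\rangle.$$

If $\langle v',y\rangle\le\Delta$, the lower bound in (4.4) at $u'$ gives $f(u')\le f(z_1)+\sigma\le\lambda^2f(u)+2\sigma$, and we are done.

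Otherwise put $\tau=\Delta/\langle v',y\rangle\in(0,1)$ and $P=\Lambda_-\|y\|^2/2$. Apply the lower bound in (4.4) at $u'$ to $z_1$ and $z_2$, and average with weights $\tau$ and $1-\tau$. The linear terms cancel, and the quadratic terms sum to at least $\tau(1-\tau)P$. Hence

$$f(u')\le\lambda^2b+(1-\tau)(F-\tau P)+4\sigma.$$

*4. A lower bound for $\tau$.* The lower bound in (4.4) at $u$, applied to $z_0$, gives $\langle g,y\rangle\ge F+P$. Also

$$\langle g,y\rangle\langle v',y\rangle=\gamma\{\cos^2\phi\,\langle v_+,y\rangle^2-\sin^2\phi\,\langle v_-,y\rangle^2\}\le2\gamma P\cos^2\phi/\Lambda_-.$$

Together with (4.8), this gives

$$\tau\ge(1+\lambda)\frac{\Lambda_-}\Lambda\tan^2\phi\;\frac{F+P}{2P}\ge\tau_0:=(1-\lambda)\frac{F+P}{2P}.$$

If $F>\tau P$, it follows that

$$(1-\tau)(F-\tau P)\le(1-\tau_0)(F-\tau_0P)=F-(1-\lambda^2)\frac{(F+P)^2}{4P}\le\lambda^2F.$$

If $F\le\tau P$, the bound $(1-\tau)(F-\tau P)\le\lambda^2F$ is trivial. In both cases

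$$f(u')\le\lambda^2(b+F)+4\sigma\le\lambda^2f(u)+2h^2.\qquad∎$$

We now prove (2.1), with $\mathcal K=B$. By $(A)$ and continuity, $f\ge f(u_0)$ on the boundary of $B$. Some boundary point is within $R$ of $\tilde u$, so (4.4) gives $f(u_0)\le3R^2/2$. Induction on Proposition 4.2 yields

$$f(u_j)\le\tfrac32R^2\lambda^{2j}+\frac{7h^2}{(1-\lambda)^2}.$$

By (4.4) at $\tilde u$,

$$(1-\kappa)\|u_{2k}-\tilde u\|^2\le2f(u_{2k})+h^2\le\epsilon_k^2.$$

This proves both bounds in (2.1).

### 4.3 The Fisher and Wilks expansions

For the profile estimator we follow the approach of Andresen and Spokoiny (2014). Let $\Pi$ be the projection onto $\theta$, and put $Q=\breve D\Pi\mathcal D^{-1}$. Block inversion gives

$$QQ^\top=I,\qquad Qu=\breve D(\theta-\theta^*),\qquad Q\mathcal D^{-1}\nabla=\breve D^{-1}\breve\nabla.\tag{4.9}$$

Apply Corollary 7.2 to $\breve D^{-1}\breve\nabla\zeta$, with $s=0$ and radius $2r_0$. By $(\breve{\mathcal C})$, with probability at least $1-e^{-\mathtt x}$,

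$$\|Q\nabla f(u)-Qu+\breve\xi\|\le\breve\diamondsuit\qquad(\|u\|\le2r_0).\tag{4.10}$$

Work also on the event defining $r_0$. Taking $u=\tilde u$ gives $\|Q\tilde u-\breve\xi\|\le\breve\diamondsuit$. Together with (2.1) this proves (2.2).

Let $u^\circ$ minimize $f$ on $\{Qu=0\}$, so that $f(u^\circ)=\breve L(\tilde\theta)-\breve L(\theta^*)$. Put $t=Q\tilde u$ and integrate (4.10) along the segment from $\tilde u-Q^\top t$ to $\tilde u$. This gives

$$f(u^\circ)\le f(\tilde u-Q^\top t)\le\langle\breve\xi,t\rangle-\|t\|^2/2+\breve\diamondsuit\|t\|\le(\|\breve\xi\|+\breve\diamondsuit)^2/2.$$

Next let $t$ point in the direction of $\breve\xi$, with $\|t\|=(\|\breve\xi\|-\breve\diamondsuit)_+\le\|Q\tilde u\|\le r_0$. Integration from $u^\circ$ to $u^\circ+Q^\top t$ gives

$$f(u^\circ)\ge f(u^\circ)-f(u^\circ+Q^\top t)\ge(\|\breve\xi\|-\breve\diamondsuit)_+^2/2.$$

Finally, $\breve L(\tilde\theta)-\breve L(\tilde\theta_k)=f(u_{2k})\in[0,\epsilon_k^2/2]$. This proves (2.3). ∎

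## 5 Proof of Proposition 2.1

Work on the event of Section 4.1, with $h=Re^{-s}$. The bounds (4.2), (4.4) and (4.5) did not use $\kappa<1$. Put $f_j=f(u_j)-f(0)$ and $\gamma_j=\|g_j\|$. The assumptions and Corollary 7.2 give

$$\gamma_j\ge\alpha\|u_j\|-\|\xi\|-\tfrac\alpha2(\|u_j\|+h).$$

Hence $\|u_j\|^2\le12\alpha^{-2}(\gamma_j^2+\|\xi\|^2+h^2)$. By (4.4) at $0$,

$$f_j\le\|\xi\|\|u_j\|+\tfrac\Lambda2(\|u_j\|^2+h^2)\le13\Lambda\alpha^{-2}(\gamma_j^2+\|\xi\|^2+h^2).$$

By (4.2) and (4.5),

$$f_{j+1}\le f_j-\frac{(1-\rho)\gamma_j^2}{2\Lambda}+\frac{\Lambda h^2}2.$$

Let $K_1$ denote the second summand in the asserted bound. The last two displays give

$$f_{j+1}-K_1\le\Big(1-\frac{(1-\rho)\alpha^2}{26\Lambda^2}\Big)(f_j-K_1).$$

Since $f_0\le K_0$, the claim follows. ∎

## 6 Proof of Theorem 2.3

It suffices to prove uniqueness and (2.1), because Section 4.3 then applies unchanged. Write $d=p^*$.

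**(a)** Let $h=Re^{-s}$ and $Y=\mathcal D^{-1}\nabla\zeta$. In the coordinates $u$, its derivative is $Y'=\mathcal D^{-1}\nabla^2\zeta\,\mathcal D^{-1}$. Apply Corollary 7.2 to both $Y$ and $Y'$.

For $u\in B$ and a unit vector $v$, consider the segment with endpoints $(1-h/(2R))u\pm hv/2$. It lies in $B$ and within $h$ of $u$. The mean of $Y'v$ over the segment is a difference quotient of $Y$, so its norm is at most $4\omega\mathfrak z_s$. This mean differs from $Y'(u)v$ by at most $4\omega_2\mathfrak z_sh$.

Hence (4.1) holds on $B$ with the stated $\kappa$ and with $0$ in place of $h$. So $f$ is strongly convex on $B$, and Proposition 4.2 gives the claim.

**(b)** We show that the ME is unlikely to fall near an irregular part of $\zeta_1$ or $\zeta_2$. The argument combines a Vitali covering with a small-ball estimate, in the spirit of Kac–Rice bounds.

*1. Bad cells.* By independence and Jensen's inequality, each $\mathcal D^{-1}\nabla\zeta_i$ has increments of size $\omega$. Let $\mu$ attain the minimum in the definition of $\mathfrak z_{s+4+\log_+(R/a)}$. Let $T_0$, $\mathfrak m_1$ and $\mathfrak m_2$ be given by Lemma 7.1, and put

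$$T=T_0+\mathtt x+\log4+d\log12+d\log_+(R/a).$$

Let $t_j=2^{1-j}R$. Fix finite $t_j/2$-nets $N_j$ of $B$, with $N_0=\{0\}$. Write $\mathcal K(c,t)=\{u\in B:\|u-c\|\le t\}$. The *cells of level $j$* are the sets $\mathcal K(c,t_j)$ with $c\in N_j$. Each contains $c+2^{-j}(B-c)$, so it has volume at least $2^{-jd}|B|$.

Call a cell of level $j$ *$i$-bad* if its $\mathfrak m_i$-value exceeds $e^T2^{-jd}$. Call it *good* if it is bad for neither $i$. Apply Lemma 7.1 with $s+\log4$ in place of $s$. Since $d\ge2$,

$$T+(s+\log4+2.4)d\le\mathtt x+\{s+15+\log_+(R/a)\}d+\nu^2\mu^2/2.$$

So (4.1) holds on every good cell of level $j$, with the stated $\kappa$ and $h=t_je^{-s}/4$.

*2. The exceptional event.* For each $i$, run through the $i$-bad cells in order of increasing level, with a fixed order within each level. Select a cell if it is disjoint from those already selected for this $i$. The selection depends only on $\zeta_i$. Every bad cell meets a selected cell of the same or a lower level, and

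$$\sum_{\text{selected for }i}2^{-jd}\le e^{-T}\mathfrak m_i(B).$$

Condition on $\zeta_i$ and apply $(\mathcal S)$ to the other summand. For $c\in N_j$, the conditional probability of $\|\nabla f(c)\|\le6t_j$ is at most $(12R/a)^d2^{-jd}$. Therefore, outside an event of probability at most

$$2e^{T_0-T}\{(12R/a)^d+1\}\le e^{-\mathtt x},$$

the cell $B$ is good, and every selected cell $\mathcal K(c,t_j)$ satisfies $\|\nabla f(c)\|>6t_j$.

*3. The cells around the ME are good.* Choose $c_l\in N_l$ within $t_l/2$ of $\tilde u$, and let $\mathcal K_l=\mathcal K(c_l,t_l)$. Then $\mathcal K_l\supset\mathcal K(\tilde u,t_l/2)$. We prove by induction on $j$ that no selected cell of level $j$ has its center within $3t_j$ of $\tilde u$. For $j=0$ no cell is selected.

Suppose the claim holds below level $j$. Then $\mathcal K_l$ is good for every $l<j$. Otherwise it would meet a selected cell of some level $l'\le l$, whose center would be within $t_{l'}+3t_l/2\le3t_{l'}$ of $\tilde u$.

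Now take $l=\max(j-3,0)$. Any $c\in N_j$ within $3t_j$ of $\tilde u$ lies in $\mathcal K_l$. By (4.1) and $\nabla f(\tilde u)=0$,

$$\|\nabla f(c)\|\le2\max(3t_j,t_l/4)=6t_j.$$

So the cell of $c$ is not selected. This completes the induction, and shows that all $\mathcal K_l$ are good.

*4. Conclusion.* For every $t>0$, the set $\mathcal K(\tilde u,t)$ lies in some $\mathcal K_l$ with $t_l\le4t$. So (4.1) holds on it with $h=te^{-s}$. Taking $t=\|u-\tilde u\|$ gives

$$\|\nabla f(u)-(u-\tilde u)\|\le\kappa\|u-\tilde u\|\qquad(u\in B).$$

Thus $\tilde u$ is the only stationary point in $B$, and

$$\tfrac{1-\kappa}2\|u-\tilde u\|^2\le f(u)\le\|u-\tilde u\|^2.$$

As in Section 4.2, this gives $f(u_0)\le R^2$. It also gives $\{f\le f(u_j)\}\subset\mathcal K(\tilde u,t)$ with $t^2=2f(u_j)/(1-\kappa)$. Apply Proposition 4.2 on this set. Since $\lambda\ge\kappa$,

$$f(u_{j+1})\le\lambda^2f(u_j)+\frac{7t^2e^{-2s}}{(1-\lambda)^2}\le q\,f(u_j).$$

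Hence (2.1) holds with $\epsilon_k=2Rq^k$. ∎

## 7 A bound for the increments of a random process

Let $Y$ be a continuous random map on $B=\{\|u\|\le R\}\subset\mathbb R^d$, where $d=p^*$. Its values are matrices with at most $d$ rows and columns, and it has increments of size $\omega$. The proof below uses the classical averaging argument behind Morrey's inequality and the lemma of Garsia, Rodemich and Rumsey (1970).

**Lemma 7.1.** *Fix a finite $\mu\in(0,\mathtt g]$ and put $T_0=7.7d+\nu^2\mu^2/2$. There is a random set function $\mathfrak m\ge0$, depending only on $Y$, with the following properties.*

1. *$\mathbb E\mathfrak m(B)\le e^{T_0}$, and $\sum_i\mathfrak m(\mathcal K_i)\le\mathfrak m(B)$ for disjoint closed sets $\mathcal K_i\subset B$.*
2. *Let $\mathcal K\subset B$ be a convex body of diameter at most $2r$ with $\mathfrak m(\mathcal K)\le e^T|\mathcal K|/|B|$. Then for all $s\ge0$ and $u,u'\in\mathcal K$,*

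$$\|Y(u)-Y(u')\|\le\frac{4\omega}\mu\{T+(s+2.4)d\}\max(\|u-u'\|,re^{-s}).$$

*Proof.* Let $\varphi$ be a smooth probability density supported in the interior of $B$, and put

$$Y_l(u)=\int Y\big((1-1/l)u+w/l\big)\varphi(w)\,dw.$$

The maps $Y_l$ are smooth and converge pointwise to $Y$. By Jensen's inequality they have increments of size $\omega$. By Fatou's lemma, their directional derivatives obey the same exponential moment bound.

The norm $\|Y_l'(u)\|$ is that of a trilinear form. It is at most twice the maximum of the form over a product of three $1/6$-nets of unit spheres. This product can be chosen with at most $13^{3d}\le e^{7.7d}$ points. With $b=2\omega/\mu$ we get $\mathbb Ee^{\|Y_l'(u)\|/b}\le e^{T_0}$. Define

$$\mathfrak m(\mathcal K)=\liminf_{l\to\infty}\frac1{|B|}\int_{\mathcal K}e^{\|Y_l'(u)\|/b}\,du.$$

Property 1 follows from Fatou's lemma.

For property 2, we may pass to a subsequence and increase $T$ by an arbitrarily small amount. So it suffices to treat a smooth $Y$ for which the mean of $e^{\|Y'\|/b}$ over $\mathcal K$ is at most $e^T$.

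For $v\in\mathcal K$ and $t\in(0,1]$, the set $v+t(\mathcal K-v)$ lies in $\mathcal K$ and has volume $t^d|\mathcal K|$. By Jensen's inequality, the mean of $\|Y'\|$ over it is at most $b\{T+d\log(1/t)\}$.

Put $\varepsilon=e^{-s}/4$, and let $\bar Y(v)$ be the mean of $Y$ over $v+\varepsilon(\mathcal K-v)$. Integrating along segments gives

$$\|Y(v)-\bar Y(v)\|\le2rb\int_0^\varepsilon\{T+d\log(1/t)\}\,dt=2r\varepsilon b\{T+d\log(e/\varepsilon)\},$$

$$\|\bar Y(u)-\bar Y(u')\|\le b\{T+d\log(1/\varepsilon)\}\|u-u'\|.$$

The triangle inequality finishes the proof, since $4r\varepsilon=re^{-s}$ and $\log(e/\varepsilon)\le s+2.4$. ∎

**Corollary 7.2.** *For each $s\ge0$, with probability at least $1-e^{-\mathtt x}$,*

$$\|Y(u)-Y(u')\|\le4\omega\mathfrak z_s\max(\|u-u'\|,Re^{-s})\qquad(u,u'\in B).$$

*Proof.* Let $\mu$ attain the minimum defining $\mathfrak z_s$. Take $\mathcal K=B$ and $T=T_0+\mathtt x$, and apply Markov's inequality to $\mathfrak m(B)$. ∎

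## References

- Andresen, A. and Spokoiny, V. (2014). Critical dimension in profile semiparametric estimation. *Electron. J. Statist.* 8.
- [AS] Andresen, A. and Spokoiny, V. (2015). Two convergence results for an alternation maximization procedure. arXiv:1501.01525. Journal version: Convergence of an alternating maximization procedure, *J. Mach. Learn. Res.* 17(63), 1–53, 2016.
- Balakrishnan, S., Wainwright, M. J. and Yu, B. (2017). Statistical guarantees for the EM algorithm: from population to sample-based analysis. *Ann. Statist.* 45.
- Beck, A. (2015). On the convergence of alternating minimization for convex programming with applications to iteratively reweighted least squares and decomposition schemes. *SIAM J. Optim.* 25.
- Both, J. W. (2019). On the rate of convergence of alternating minimization for non-smooth non-strongly convex optimization in Banach spaces. arXiv:1911.00404.
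- de Klerk, E., Glineur, F. and Taylor, A. B. (2017). On the worst-case complexity of the gradient method with exact line search for smooth strongly convex functions. *Optim. Lett.* 11, 1185–1199.
- de Klerk, E., Glineur, F. and Taylor, A. B. (2020). Worst-case convergence analysis of inexact gradient and Newton methods through semidefinite programming performance estimation. *SIAM J. Optim.* 30.
- Gao, W. (2026). Non-asymptotic local convergence analysis of alternating minimization. Online note, web.stanford.edu/~gwz/blogs/4.
- Garsia, A. M., Rodemich, E. and Rumsey, H. (1970). A real variable lemma and the continuity of paths of some Gaussian processes. *Indiana Univ. Math. J.* 20.
- Mei, S., Bai, Y. and Montanari, A. (2018). The landscape of empirical risk for nonconvex losses. *Ann. Statist.* 46.
- Montanari, A. and Saeed, B. (2026). Topological trivialization in non-convex empirical risk minimization. arXiv:2602.14969.
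- Spokoiny, V. (2012). Parametric estimation. Finite sample theory. *Ann. Statist.* 40.
- Spokoiny, V. (2025). Marginal minimization and sup-norm expansions in perturbed optimization. arXiv:2505.02562.
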